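\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
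\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\diag}{diag}

\title[Food chains with arbitrary noise]{Ergodicity and critical behavior of stochastic Lotka--Volterra food chains with arbitrary noise covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Lotka--Volterra food chain of one prey and $n-1$ predators whose growth rates are perturbed by correlated white noises. Hening and Nguyen showed that the signs of the invasion rates decide which species persist, and proved convergence in law for non-degenerate noise. Bena\"im, Bourquin and Nguyen extended this to independent noises, one of which acts on an end of the surviving chain. We remove all assumptions on the covariance matrix and on the invasion rates. The law of the food chain always converges. The law of the surviving species converges in total variation as soon as any one of them is subject to noise. The main step is to show that a persistent food chain satisfies H\"ormander's condition at every interior point, for every nonzero direction of the noise.

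When all species have intraspecific competition, the convergence in total variation is exponentially fast if and only if no invasion rate is zero. If an invasion rate is zero, the log-density of that species is a reflected Brownian motion of explicit variance, up to an error $O(\ln t)$. When this variance is positive, the species tends to zero in probability, but almost none of its paths tend to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The species of an ecosystem share one environment. A drought may affect every trophic level at once, while a disease may affect only one. In a diffusion model, both situations lead to a singular covariance matrix. It is then unclear whether the randomness spreads through the whole community, and whether the community forgets its initial state. This paper answers these questions for Lotka--Volterra food chains.

The deterministic chain is
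\[
\dot x_i=x_if_i(\bx),\qquad i=1,\dots,n,
\]
where, with the convention $x_{n+1}=0$,
\[
\begin{split}
f_1(\bx)&=a_{10}-a_{11}x_1-a_{12}x_2,\\
f_i(\bx)&=-a_{i0}+a_{i,i-1}x_{i-1}-a_{ii}x_i-a_{i,i+1}x_{i+1},\qquad i\geq2.
\end{split}
\]
Species $1$ is the prey, and species $i\geq 2$ feeds on species $i-1$. The competition rates $a_{22},\dots,a_{nn}$ of the predators are nonnegative. All the other coefficients are positive. Following Hening and Nguyen \cite{HN18b,HN18c}, we consider the stochastic system
\begin{equation}\label{e:stoc}
dX_i(t)=X_i(t)f_i(\BX(t))\,dt+X_i(t)\,dE_i(t),\qquad i=1,\dots,n.
\end{equation}
Here $(E_1,\dots,E_n)^\top=\Gamma^\top\BB$, where $\BB$ is a standard Brownian motion in $\R^n$ and $\Gamma$ is \emph{any} real $n\times n$ matrix. We write $\Sigma=(\sigma_{ij})=\Gamma^\top\Gamma$, and $\Sigma_j$ for its upper left $j\times j$ block. Our quantitative results use the standing hypothesis of \cite{HN18b}.

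\begin{asp}\label{a:comp}
$a_{ii}>0$ for $i=1,\dots,n$.
\end{asp}

Define a vector $\br$ and a tridiagonal matrix $A$ by
\[
F_i(\bx):=f_i(\bx)-\frac{\sigma_{ii}}2=r_i+(A\bx)_i .
\]
Thus $r_1=a_{10}-\sigma_{11}/2$, and $r_i=-a_{i0}-\sigma_{ii}/2<0$ for $i\geq2$. For $0\leq j\leq n$, let $\bp_j\in\R^n$ be the unique solution of
\begin{equation}\label{e:system}
F_1(\bx)=\dots=F_j(\bx)=0,\qquad x_{j+1}=\dots=x_n=0.
\end{equation}
The \emph{invasion rates} are $\I_j:=F_j(\bp_{j-1})$, $j=1,\dots,n$. Let $m$ be the number of positive invasion rates. As we recall in Section \ref{s:inv}, the positive ones are $\I_1,\dots,\I_m$, and only $\I_{m+1}$ can be zero.

\begin{deff}
The food chain is \textbf{critical} if $m<n$ and $\I_{m+1}=0$.
\end{deff}

Put $\R^n_+=[0,\infty)^n$, $\R_+^{n,\circ}=(0,\infty)^n$ and $\R_+^{(j),\circ}=(0,\infty)^j\times\{0\}^{n-j}$. We identify the last set with $(0,\infty)^j$. We split the process as $\BX=(\BZ,\BY)$, where
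\[
\BZ=(X_1,\dots,X_m),\qquad \BY=(X_{m+1},\dots,X_n),
\]
and we use the distance $\|\mu-\nu\|_\TV=\sup_S|\mu(S)-\nu(S)|$.

\begin{thm}\label{t:main}
Let $\Sigma$ be arbitrary and let $\BX(0)=\bx\in\R_+^{n,\circ}$.
\begin{itemize}
\item[(i)] For each $0\leq j\leq m$ there is exactly one invariant probability measure $\pi_j$ on $\R_+^{(j),\circ}$. Every invariant probability measure on $\R^n_+$ is a convex combination of $\pi_0,\dots,\pi_m$. The law of $\BX(t)$ converges weakly to $\pi_m$ as $t\to\infty$.
\item[(ii)] With probability one,
\[
\lim_{t\to\infty}\frac1t\int_0^t\BX(s)\,ds=\bp_m,\qquad
\lim_{t\to\infty}\frac{\ln X_i(t)}t=
\begin{cases}
0&\text{if } i\leq m,\\
\I_{m+1}&\text{if } i=m+1,\\
r_i&\text{if } i>m+1.
\end{cases}
\]
\item[(iii)] If $m=0$ or $\Sigma_m=0$, then $\pi_m$ is the point mass at $\bp_m$. If $\Sigma_m\neq0$, then $\pi_m$ has a smooth density on $(0,\infty)^m$ and
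\[
\Delta(t):=\big\|\PP_\bx\{\BZ(t)\in\cdot\}-\pi_m\big\|_\TV\longrightarrow0 .
\]
\item[(iv)] Suppose that $\Sigma_m\neq0$ and that Assumption \ref{a:comp} holds. Then $\Delta(t)$ tends to zero exponentially fast if and only if the food chain is not critical.
\end{itemize}
\end{thm}

In the terminology of \cite{HN18b}, the food chain is therefore strongly stochastically persistent if and only if $\I_n>0$, whatever the covariance.

To describe the critical case, define positive numbers $\kappa_j,d_j$ by
\begin{equation}\label{e:kappa}
\kappa_1=1,\quad d_1=a_{11},\quad \kappa_j=\frac{d_{j-1}}{a_{j,j-1}},\quad d_j=a_{jj}\kappa_j+a_{j-1,j}\kappa_{j-1}\quad(j\geq2),
\end{equation}
and let $M_j=\sum_{i\leq j}\kappa_iE_i$. When $m<n$ we write
\[
M=M_{m+1},\qquad M^*(t)=\max_{s\leq t}M(s),\qquad \sigma_*^2=\sum_{i,j\leq m+1}\kappa_i\kappa_j\sigma_{ij}.
\]
The process $M$ is a Brownian motion with variance $\sigma_*^2t$ at time $t$.

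\begin{thm}\label{t:crit}
Suppose that the food chain is critical, that Assumption \ref{a:comp} holds, and that $\BX(0)=\bx\in\R^{n,\circ}_+$.
\begin{itemize}
\item[(i)] With probability one, as $t\to\infty$,
\[
\begin{split}
\kappa_{m+1}\ln X_{m+1}(t)&=M(t)-M^*(t)+O(\ln t),\\
d_{m+1}\int_0^tX_{m+1}(s)\,ds&=M^*(t)+O(\ln t).
\end{split}
\]
\item[(ii)] If $\sigma_*>0$, then $\limsup_{t\to\infty}X_{m+1}(t)>0$ almost surely, although $X_{m+1}(t)\to0$ in probability.
\item[(iii)] If $\sigma_*>0$ and $\Sigma_m\neq0$, then $\Delta(t)=O(t^{-1/2}\ln t)$. The bound $\Delta(t)=O(t^{-\gamma})$ fails for every $\gamma>1/2$.
\end{itemize}
\end{thm}

\begin{rmk}
By L\'evy's theorem, $M^*-M$ has the law of $\sigma_*|B_1|$. Part (i) thus shows that the process $\big(T^{-1/2}\ln X_{m+1}(Tt)\big)_{t\geq0}$ converges in law to $-\sigma_*\kappa_{m+1}^{-1}|B_1|$ as $T\to\infty$.
\end{rmk}

Theorem \ref{t:main} strengthens \cite[Theorem 1.1]{HN18b}. That result requires Assumption \ref{a:comp} and excludes critical chains. It gives convergence in law when $\Sigma_m$ is positive definite, or when locally uniform convergence on $\R_+^{(m),\circ}$ is assumed.

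The closest later work is by Bena\"im, Bourquin and Nguyen \cite{BBN22}. They take $\Sigma$ diagonal, with $\sigma_{11}>0$ or $\sigma_{mm}>0$. For $m=n$ they prove convergence in total variation, at an exponential rate under Assumption \ref{a:comp} and at a polynomial rate without it. For $m<n$ they obtain weak convergence under Assumption \ref{a:comp}. Their hypothesis excludes noise that acts only on intermediate species. It also excludes a single Brownian motion shared by several species. Bena\"im, Hahn and Tough \cite{BHT26} give a general criterion for weak convergence to a boundary measure, which assumes almost sure extinction and locally uniform convergence on the boundary. None of these results gives convergence in total variation, or a rate, for the survivors when $m<n$.

Part (ii) of Theorem \ref{t:main} is largely known, and we include a short proof because the other parts use it. Under Assumption \ref{a:comp} it is in \cite{HN18b} for non-critical chains. Under the same assumption and for non-degenerate noise, it follows from the work of Ramirez Osorio \cite{RO26} on Volterra--Lyapunov stable systems, which includes zero invasion rates. Exponential extinction without competition among predators was announced in \cite{BBN22}, and general extinction criteria are given in \cite{FS24,NN26}.

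The critical case is raised as an open problem in \cite[Section 4]{HN18b}. Extinction in the sense of time averages is known in several critical models \cite{HN18c,NS20,RO26}. Theorem \ref{t:crit} describes the paths themselves. The extinction statements in the arXiv version of \cite{BBN22} are written for $\I_{m+1}\leq0$; Theorem \ref{t:crit}(ii) shows that almost sure extinction can fail when equality holds.

Section \ref{s:math} collects the notation and the classical results that we use. Section \ref{s:inv} relates the invasion rates to the weights \eqref{e:kappa}. Section \ref{s:horm} proves H\"ormander's condition for every nonzero noise and works out an example. Section \ref{s:disc} discusses what remains open. Theorems \ref{t:main} and \ref{t:crit} are proved in Appendix \ref{s:proofs}.

\section{Mathematical framework}\label{s:math}

The letters $c,C$ denote positive constants that depend on the coefficients and may change from line to line. We write $C_\bx$ if a constant may also depend on the initial state. For a path $\omega$, put $\|\omega\|_t=\max_{s\leq t}|\omega(s)|$.

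\subsection{The equation path by path}
Let $Q_i(t)=\int_0^tX_i(s)\,ds$, with $Q_0=Q_{n+1}=0$. By It\^o's formula, \eqref{e:stoc} is equivalent to
\begin{equation}\label{e:path}
\dot Q_i(t)=X_i(t)=x_i\exp\big(r_it+E_i(t)+(A\BQ(t))_i\big),\qquad \BQ(0)=0.
\end{equation}
This ordinary differential equation makes sense for every $\bx\in\R^n_+$ and for every continuous path $\omega$, starting at $0$, in place of $\BB$. We have
\[
e^{a_{ii}Q_i(t)}\dot Q_i(t)\leq x_i\exp\big(r_it+E_i(t)+a_{i,i-1}Q_{i-1}(t)\big).
\]
By induction on $i$, the solution is global and $|\BQ(t)|$ is bounded in terms of $|\bx|$, $t$ and $\|\omega\|_t$. Under Assumption \ref{a:comp}, integration gives
\begin{equation}\label{e:Qbound}
a_{ii}Q_i(t)\leq\ln(1+a_{ii}x_it)+r_i^+t+\|E_i\|_t+a_{i,i-1}Q_{i-1}(t).
\end{equation}

The solution depends smoothly on $(\bx,\omega)$. In particular, the transition semigroup $P_t$ of $\BX$ preserves bounded continuous functions. The first and second variational equations of \eqref{e:path} are linear, with coefficient matrix $\diag(\BX(t))A$. By Gronwall's inequality, the first and second derivatives of $\BQ(T)$ in $(\bx,\omega)$ are bounded by
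\begin{equation}\label{e:deriv}
\exp\Big(C\big(\ln(2+|\bx|)+T+\|\omega\|_T+|\BQ(T)|\big)\Big).
\end{equation}
The choice $\omega=0$ gives the flow $\varphi_t$ of $\dot x_i=x_iF_i(\bx)$ on $\R_+^n$.

\subsection{Weighted biomass}
Let $\LL$ be the generator of \eqref{e:stoc}, and put $\mathcal G(V)=\sum_{i,j}\sigma_{ij}x_ix_j\partial_iV\partial_jV$, so that
\[
\LL\phi(V)=\phi'(V)\LL V+\tfrac12\phi''(V)\mathcal G(V).
\]
Define the usual weights by $w_1=1$ and $w_{i+1}a_{i+1,i}=w_ia_{i,i+1}$. Set
\[
U_j=1+\sum_{i\geq j}w_ix_i,\qquad U_{n+1}=1,\qquad U=U_1.
\]
The predation terms cancel in pairs, so for $1\leq j<n$
\begin{equation}\label{e:LU}
\LL U_{j+1}=w_{j+1}a_{j+1,j}x_jx_{j+1}-\sum_{i>j}w_ix_i(a_{i0}+a_{ii}x_i).
\end{equation}
The same computation and $a_{11}>0$ give $\LL U\leq C-cU$. Under Assumption \ref{a:comp} it gives $\LL U\leq C-cU^2$. Since $\mathcal G(U)\leq CU^2$, we can fix $q\in(1,2)$ such that
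\begin{equation}\label{e:Up}
\LL U^p\leq C-cU^p\qquad\text{for }1\leq p\leq q^2.
\end{equation}
Under Assumption \ref{a:comp}, \eqref{e:Up} holds for every $p\geq1$, with constants depending on $p$.

\subsection{Three classical results}
Consider a non-explosive equation $d\zeta=b(\zeta)\,dt+\sum_l\bv_l\,dB_l$ in $\R^k$, with $b$ smooth and $\bv_l$ constant. \emph{H\"ormander's condition} holds at a point if the $\bv_l$, together with their iterated Lie brackets with $b,\bv_1,\bv_2,\dots$, span $\R^k$ at that point.

\begin{itemize}
\item[(R1)] If H\"ormander's condition holds everywhere, then for $t>0$ there is a transition density that is jointly smooth in its two space variables. Every invariant probability measure has a smooth density. See \cite{H67,IK74}.
\item[(R2)] If all derivatives of $b$ are bounded and H\"ormander's condition holds at $\zeta(0)$, then the Malliavin matrix of $\zeta(1)$ is almost surely invertible. That is, the derivative of $\zeta(1)$ with respect to the Brownian path maps the Cameron--Martin space onto $\R^k$. See \cite[Section 2.3]{N06}.
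\item[(R3)] Let $P$ be a Markov kernel with $PW\leq\lambda W+K$, where $W\geq1$ and $\lambda\in(0,1)$. Suppose that $P(z,\cdot)\geq\eps\nu$ on $\{W\leq R\}$, for some $R>2K/(1-\lambda)$, some $\eps>0$ and some probability measure $\nu$. Then $P$ has a unique invariant probability measure $\pi$, and $\|P^k(z,\cdot)-\pi\|_\TV\leq CW(z)e^{-ck}$. This is Harris' theorem; see \cite{HM11}.
\end{itemize}

\section{Properties of the invasion rates}\label{s:inv}

Put
\[
S_j(\bx)=\sum_{i\leq j}\kappa_i\ln x_i,\qquad \delta_j=\sum_{i\leq j}\kappa_ir_i,\qquad b_j=\kappa_ja_{j,j+1},
\]
with $S_0=0$ and $b_n=0$. The recursion \eqref{e:kappa} cancels the coefficients of $x_1,\dots,x_{j-1}$ in the sum
\begin{equation}\label{e:tri}
\sum_{i\leq j}\kappa_iF_i(\bx)=\delta_j-d_jx_j-b_jx_{j+1}.
\end{equation}
Writing $S_j(t)$ for $S_j(\BX(t))$, we obtain
\begin{equation}\label{e:S}
S_j(t)=S_j(0)+\delta_jt+M_j(t)-d_jQ_j(t)-b_jQ_{j+1}(t).
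\end{equation}
Weights of this kind go back to Gard and Hallam \cite{GH79}. Up to a positive factor, $\delta_j$ is the persistence parameter of \cite{BBN22}. The next proposition restates facts from \cite{HN18b,BBN22} in this notation.

\begin{prop}\label{p:inv}
The system \eqref{e:system} has a unique solution, and $\I_j=\delta_j/\kappa_j$. Moreover $\delta_1>\dots>\delta_n$, and $\bp_j\in\R_+^{(j),\circ}$ if and only if $j\leq m$.
\end{prop}

\begin{proof}
By \eqref{e:tri}, the system is equivalent to a triangular one with diagonal entries $d_1,\dots,d_j>0$. The $j$th coordinate of its solution is $\delta_j/d_j$. Hence $\I_1=\delta_1$ and
\[
\I_{j+1}=r_{j+1}+a_{j+1,j}\delta_j/d_j=\delta_{j+1}/\kappa_{j+1}.
\]
The sequence $\delta_j$ decreases because $r_i<0$ for $i\geq2$. If the $j$th coordinate of $\bp_j$ is positive, so are the earlier ones, by downward induction in the equations $a_{i,i-1}x_{i-1}=-r_i+a_{ii}x_i+a_{i,i+1}x_{i+1}$.
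\end{proof}

We also need the global stability of deterministic food chains \cite{Ha79}. Let $A_j$ be the upper left $j\times j$ block of $A$. It is invertible by the proof above.

\begin{prop}\label{p:det}
\leavevmode
\begin{itemize}
\item[(a)] Let $\bp$ be any point of $(0,\infty)^j$. The solutions of $\dot x_i=x_i(A_j(\bx-\bp))_i$ in $(0,\infty)^j$ converge to $\bp$, uniformly on compact sets of initial values.
\item[(b)] Let $0\leq j\leq m$, and let $\bx\in\R_+^n$ satisfy $x_1,\dots,x_j>0=x_{j+1}$. Then $\varphi_t(\bx)\to\bp_j$.
\end{itemize}
\end{prop}

\begin{proof}
Volterra's function $H=\sum_{i\leq j} w_i(x_i-p_i-p_i\ln(x_i/p_i))$ has compact sublevel sets, and $\dot H=-\sum_{i\leq j} w_ia_{ii}(x_i-p_i)^2$. If $H$ is constant along an orbit, then $x_1\equiv p_1$. The equations then give $x_2\equiv p_2$, $x_3\equiv p_3$, and so on. LaSalle's principle gives convergence. Dini's theorem, applied to $H$, gives uniformity.

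In (b), the first $j$ coordinates solve the equation in (a). For the others, the cancellation in \eqref{e:LU} gives $\dot U_{j+1}\leq-c(U_{j+1}-1)$.
\end{proof}

\section{Propagation of the noise along the chain}\label{s:horm}

In the coordinates $\ln x_i$, equation \eqref{e:stoc} has drift $F$, and its diffusion fields are the rows of $\Gamma$. The Lie bracket in these coordinates is
\begin{equation}\label{e:bracket}
[f,g]=\sum_{i=1}^nx_i\big(f_i\,\partial_ig-g_i\,\partial_if\big),\qquad \partial_i=\partial/\partial x_i.
\end{equation}
Fix a constant vector $\bv$. Let $\mathfrak L$ be the Lie algebra generated by $F$ and $\bv$, and let $\mathfrak J$ be the ideal of $\mathfrak L$ generated by $\bv$. Then $\mathfrak L=\R F+\mathfrak J$. The elements of $\mathfrak L$ are polynomial maps of $\bx$. The spaces of values $\mathfrak L(\bx),\mathfrak J(\bx)\subset\R^n$ are therefore defined on the boundary of $\R_+^n$ as well.

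\begin{thm}\label{t:horm}
If $\I_n>0$ and $\bv\neq0$, then $\mathfrak J(\bx)=\R^n$ for all $\bx\in\R_+^{n,\circ}$. Consequently, if $\I_n>0$ and $\Sigma\neq0$, then \eqref{e:stoc} satisfies H\"ormander's condition at every point of $\R_+^{n,\circ}$.
\end{thm}

The idea is to move a point of low rank along deterministic flows until it reaches $\bp_{n-1}$, where induction on $n$ applies. We use the following case of a standard fact about analytic vector fields; see \cite{Na66}.

\begin{lm}\label{l:rank}
Let $g\in\mathfrak L$. The dimensions of $\mathfrak L(\bx)$ and $\mathfrak J(\bx)$ are constant along the solutions of $\dot x_i=x_ig_i(\bx)$.
\end{lm}

\begin{proof}
Let $\mathfrak h$ be $\mathfrak L$ or $\mathfrak J$, so that $[g,\mathfrak h]\subset\mathfrak h$. Along a solution $\bx(t)$, consider the linear equation $\dot\xi_i=-x_i\langle\xi,\partial_ig(\bx)\rangle$. For $f\in\mathfrak h$,
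\[
\frac d{dt}\langle\xi(t),f(\bx(t))\rangle=\langle\xi(t),[g,f](\bx(t))\rangle.
\]
Suppose $\xi(t_0)\perp\mathfrak h(\bx(t_0))$. Then the analytic function $\langle\xi(t),f(\bx(t))\rangle$ vanishes to all orders at $t_0$, and so it vanishes identically. The linear equation thus gives isomorphisms between the spaces $\mathfrak h(\bx(t))^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:horm}]
First let $v_1=\dots=v_{n-1}=0$, a case treated in \cite{BBN22}. Put $f^0=\bv$ and $f^{k+1}=[f^k,F]$. By \eqref{e:bracket} and induction on $k$,
\[
f^k_i\equiv0\quad\text{for } i<n-k,\qquad f^{k+1}_{n-k-1}=-a_{n-k-1,n-k}\,x_{n-k}\,f^k_{n-k}.
\]
Hence $f^0(\bx),\dots,f^{n-1}(\bx)$ form a basis at each interior point. This includes the case $n=1$.

We now use induction on $n$, and may assume that $\bv'=(v_1,\dots,v_{n-1})\neq0$. Suppose that $\mathfrak J(\bx)\neq\R^n$ for some $\bx\in\R_+^{n,\circ}$. Let $\mathcal Z$ be the closure in $\R^n_+$ of
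\[
\mathcal Z^\circ=\{\bx\in\R_+^{n,\circ}:\mathfrak L(\bx)\neq\R^n\}.
\]
Full rank is an open condition, so $\mathfrak L(\bx)\neq\R^n$ on all of $\mathcal Z$. By Lemma \ref{l:rank} and continuity, $\varphi_t(\mathcal Z)\subset\mathcal Z$ for $t\geq0$.

\emph{Step 1: $\mathcal Z$ meets the boundary.} All interior orbits of $\varphi_t$ converge to $\bp_n$, so Lemma \ref{l:rank} gives $\mathfrak J(\bp_n)\neq\R^n$. Since $F(\bp_n)=0$, we have $\mathfrak L(\bp_n)=\mathfrak J(\bp_n)$. Thus $\bp_n\in\mathcal Z^\circ$.

For $u\in\R$, put $\bp(u)=\bp_n-uA^{-1}\bv$. The field $F+u\bv\in\mathfrak L$ equals $A(\bx-\bp(u))$. If $\bp(u)\in\R_+^{n,\circ}$, the orbit of $\bp_n$ under this field converges to $\bp(u)$ by Proposition \ref{p:det}(a). Lemma \ref{l:rank} then gives $\bp(u)\in\mathcal Z$. The orthant contains no full line and $\mathcal Z$ is closed, so $\mathcal Z$ contains a boundary point.

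\emph{Step 2: $\bp_{n-1}\in\mathcal Z$.} This step is an argument of Butler--McGehee type; compare \cite{FW84}. By Step 1 and Proposition \ref{p:det}(b), $\bp_j\in\mathcal Z$ for some $j<n$. Take the largest such $j$, and suppose that $j\leq n-2$.

For $i\geq j+2$ we have $F_i(\bp_j)=r_i<0$. Let $O=\{\bx\in\R^n_+:|\bx-\bp_j|\leq\eps\}$. Choose $\eps$ so small that $\bp_n\notin O$ and that, on $O$, we have $x_1,\dots,x_j>0$ and $F_i<0$ for $i\geq j+2$. Take $\bx^k\in\mathcal Z^\circ$ with $\bx^k\to\bp_j$. Let $t_k$ be the first time at which $|\varphi_t(\bx^k)-\bp_j|=\eps$. It is finite because $\varphi_t(\bx^k)\to\bp_n$. Also $t_k\to\infty$, because $\bp_j$ is an equilibrium.

Along a subsequence, $\varphi_{t_k}(\bx^k)\to\by\in\mathcal Z$ with $|\by-\bp_j|=\eps$. The coordinates of index $i\geq j+2$ decrease while the orbit is in $O$, so $y_i=0$ for these $i$.

Suppose $y_{j+1}=0$. For each $s>0$ we have $\by=\varphi_s(\by^s)$, where $\by^s\in O$ is a limit point of $\varphi_{t_k-s}(\bx^k)$. The flow does not change which coordinates are zero, so $\by^s$ lies in the compact set $O\cap\R_+^{(j),\circ}$. This set is attracted uniformly to $\bp_j$. Letting $s\to\infty$ gives $\by=\bp_j$, which is false.

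Hence $y_{j+1}>0$. Then $\varphi_t(\by)\to\bp_{j+1}$, so $\bp_{j+1}\in\mathcal Z$. This contradicts the choice of $j$.

\emph{Step 3: $\mathfrak L(\bp_{n-1})=\R^n$.} By \eqref{e:bracket}, the map $f\mapsto(f_1,\dots,f_{n-1})|_{x_n=0}$ preserves brackets. It sends $\bv$ to $\bv'$, and $F$ to the drift of the chain formed by the first $n-1$ species. Since $\I_{n-1}>0$, the induction hypothesis shows that $\mathfrak L(\bp_{n-1})$ projects onto the first $n-1$ coordinates. This space also contains
\[
F(\bp_{n-1})=(0,\dots,0,\I_n)\neq0 .
\]
It is therefore all of $\R^n$, which contradicts Step 2.
\end{proof}

\begin{rmk}
The tridiagonal structure and a positive equilibrium are not enough. Take $F=(2-x_1-x_2,\;2+x_1-3x_2)$ and $\bv=(1,1)$, so that the predator can grow without its prey. The half-line $x_1=x_2$ is invariant and contains the equilibrium $(1,1)$, and H\"ormander's condition fails on it. Nor can Theorem \ref{t:horm} be proved by linearizing at $\bp_n$. For odd $n\geq3$ one may take $\bv$ to be a real eigenvector of $A\diag(\bp_n)$, and then the linearized noise stays on a line.
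\end{rmk}

\subsection{Case study: noise on the herbivore only}
Consider a plant, a herbivore and a predator. Let $a_{10}=4$, let all other coefficients equal $1$, and let $E_1=E_3=0$ and $E_2=\sigma B_1$. Then
\[
(\kappa_1,\kappa_2,\kappa_3)=(1,1,2),\qquad \I_2=3-\frac{\sigma^2}2,\qquad \I_3=\frac12-\frac{\sigma^2}4.
\]
For $0<\sigma^2<2$, the law of the three species converges exponentially fast to a smooth density. At $\sigma^2=2$, the variable $t^{-1/2}\ln X_3(t)$ converges in law to $-|B_1(1)|/\sqrt2$, yet $\limsup X_3(t)>0$ almost surely. For $2<\sigma^2<6$, the predator dies out exponentially fast, and the law of $(X_1,X_2)$ converges exponentially fast in total variation.

\section{Discussion}\label{s:disc}

The variances $\sigma_{ii}$ help decide which species survive, through the invasion rates. The rank of $\Sigma$ plays no part in whether the survivors approach a unique stationary law. Noise on any one survivor already makes their joint law smooth. The correlations reappear at the threshold, through $\sigma_*^2$. There a species can be extremely rare at a typical late time and still return to a fixed positive level at arbitrarily large times.

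Three finer questions are not settled here. First, we do not know whether the factor $\ln t$ in Theorem \ref{t:crit}(iii) can be removed. Second, singular noise allows $\sigma_*=0$ in a critical chain. In that case $X_{m+1}(t)\to0$ in probability and, under Assumption \ref{a:comp}, $\ln X_{m+1}(t)=O(\ln t)$; we do not decide whether $X_{m+1}(t)\to0$ almost surely. Third, we do not determine the rate of convergence when some predators have no intraspecific competition. Remark \ref{r:slow} shows that exponential mixing can fail in that case.

\appendix
\section{Proofs}\label{s:proofs}

Let $D=\{\bx\in\R^n_+:x_1,\dots,x_m>0\}$, and write its points as $\bx=(\bz,\by)$. The function
\[
\ell(\bx)=\ln U(\bx)+\sum_{i\leq m}|\ln x_i|
\]
has compact sublevel sets in $D$. We begin with explicit Lyapunov functions on $D$. They take the place of the averaging arguments of \cite{HN18a,B18}. The use of small powers in the absence of competition follows \cite{BBN22}.

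\begin{lm}\label{l:lyap}
There is a smooth function $\Phi\geq1$ on $D$ such that
\begin{equation}\label{e:Phi}
\ell\leq C\Phi^{1/q},\qquad \LL\Phi\leq C-c\,\Phi^{1-1/q}.
\end{equation}
Under Assumption \ref{a:comp} there is also a smooth function $W\geq1$ on $D$ such that
\begin{equation}\label{e:W}
\ell\leq C(1+\ln W),\qquad \LL W\leq C-cW,\qquad W(\bz,0)\leq W(\bz,\by).
\end{equation}
\end{lm}

\begin{proof}
If $m=0$, take $\Phi=U^{q^2}$ and $W=U^2$. Let $m\geq1$. By \eqref{e:LU}, for $1\leq j\leq n$,
\begin{equation}\label{e:logU}
\LL\ln U_{j+1}\leq Cx_j-c\min(x_{j+1},1).
\end{equation}
For $0\leq j\leq m$, put
\[
V_j=C_0-S_j+C_1\ln U_{j+1}+\eta U^q.
\]
By \eqref{e:tri}, $\LL(-S_j)\leq-\delta_m+d_jx_j+b_jx_{j+1}$ for $1\leq j\leq m$. Using \eqref{e:Up}, choose $\eta>0$ with $\LL(\eta U^q)\leq\delta_m/2-c\eta U^q$. Since $q>1$, the term $c\eta U^q$ exceeds $(1+b_j)x_{j+1}$ when $x_{j+1}$ is large. For the remaining values of $x_{j+1}$, we use \eqref{e:logU} with $C_1$ large. We obtain, for $1\leq j\leq m$,
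\begin{equation}\label{e:V}
\LL V_j\leq-\frac{\delta_m}2-x_{j+1}+Cx_j,\qquad V_j\leq V_{j-1}-\kappa_j\ln x_j.
\end{equation}
Finally, choose $C_0\geq0$ so that $V_j\geq1+\eta U^q/2$ for all $j$.

Let $\phi(s)=s^q$. Either the term $Cx_j$ in \eqref{e:V} is at most $\delta_m/4$, or $x_j$ is bounded below. In the second case $V_j\leq V_{j-1}+C$, and so $\phi'(V_j)\leq C\phi'(V_{j-1})$. In both cases
\[
\phi'(V_j)\LL V_j\leq-\Big(\frac{\delta_m}4+x_{j+1}\Big)\phi'(V_j)+C_2\,x_j\phi'(V_{j-1}).
\]
Multiply by $C_2^{-j}$ and sum. The terms $x_j\phi'(V_{j-1})$ with $2\leq j\leq m$ cancel, which leaves
\begin{equation}\label{e:tele}
\sum_{j=1}^mC_2^{-j}\phi'(V_j)\LL V_j\leq x_1\phi'(V_0)-\frac{\delta_m}4\sum_{j=1}^mC_2^{-j}\phi'(V_j).
\end{equation}
We have $x_1\phi'(V_0)\leq CU^{q^2}$. Since $q<2$, we also have $\phi''(V_j)\mathcal G(V_j)\leq CU^{q(q-2)}U^{2q}=CU^{q^2}$. By \eqref{e:Up}, the function
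\[
\Phi=C_3U^{q^2}+\sum_{j=1}^mC_2^{-j}V_j^q
\]
satisfies the drift inequality in \eqref{e:Phi} if $C_3$ is large.

Under Assumption \ref{a:comp}, \eqref{e:logU} holds with $x_{j+1}$ in place of $\min(x_{j+1},1)$. Then \eqref{e:V} holds with $\eta=C_0=0$, and $\mathcal G(V_j)$ is bounded. Take $\phi(s)=e^{\theta s}$, where $\theta>0$ satisfies $\theta C_1\leq1$ and $\theta\mathcal G(V_j)\leq\delta_m/4$. The proof of \eqref{e:tele} is unchanged. Now $x_1\phi'(V_0)\leq CU^2$, and the second-order terms are absorbed by half of the last sum in \eqref{e:tele}. Hence
\[
W=C_3U^2+\sum_{j=1}^mC_2^{-j}e^{\theta V_j}
\]
satisfies $\LL W\leq C-cW$ for large $C_3$. It is nondecreasing in each coordinate of $\by$.

Finally, $\ln x_i\leq C+\ln U$ for every $i$, and $-S_m\leq V_m$. Thus $\ell\leq C(1+\ln U+V_m^+)$ in both constructions, which gives the two bounds on $\ell$.
\end{proof}

Put $G(t)=\ln(2+t)+\max_{s\leq t}\ell(\BX(s))$.

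\begin{lm}\label{l:tight}
Let $\BX(0)=\bx\in D$.
\begin{itemize}
\item[(a)] Almost surely, $G(t)=o(t)$ and $\max_{s\leq t}\ln U(\BX(s))=O(\ln t)$.
\item[(b)] For each $\eps>0$ there is a compact set $K_\eps\subset D$, independent of $\bx$, such that $\liminf_{t\to\infty}\PP_\bx\{\BX(t)\in K_\eps\}\geq1-\eps$.
\item[(c)] Under Assumption \ref{a:comp}, we have $P_tW\leq e^{-ct}W+C$, and $\sup_tP_tU^p(\bx)<\infty$ for all $p\geq1$. Moreover $G(t)=O(\ln t)$ almost surely, and
\begin{equation}\label{e:Gtail}
\PP_\bx\{G(t)>\lambda\}\leq C_\bx(2+t)^Ce^{-c\lambda}.
\end{equation}
\end{itemize}
\end{lm}

\begin{proof}
If $V\geq0$ and $\LL V\leq C$, optional stopping gives
\begin{equation}\label{e:max}
\PP_\bx\Big\{\max_{s\leq t}V(\BX(s))\geq R\Big\}\leq\frac{V(\bx)+Ct}R.
\end{equation}
By the Borel--Cantelli lemma along $t=2^k$, we get $\max_{s\leq t}V(\BX(s))=O(t^\gamma)$ almost surely, for each $\gamma>1$. Taking $V=\Phi$ with $\gamma<q$, and then $V=U$, proves (a). Taking $V=W$ proves the statements about $G$ in (c). The moment bounds follow from \eqref{e:W} and \eqref{e:Up} by Dynkin's formula.

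For (b), let $h(u)=1-((1-u)^+)^3$ for $u\geq0$. This function is $C^2$ and concave, with $0\leq h'\leq3$, and it equals $1$ on $[1,\infty)$. Fix $t$ and $R$, and put $\rho(s)=R+c(t-s)/q$ with $c$ as in \eqref{e:Phi}. For $s\leq t$, the drift of $h(\Phi(\BX(s))\rho(s)^{-q})$ is at most
\[
h'(\Phi\rho^{-q})\,\rho^{-q}\big(\LL\Phi+c\,\Phi/\rho\big)\leq3C\rho^{-q},
\]
because $\Phi^{1/q}<\rho$ wherever $h'\neq0$. Integrating over $[0,t]$ gives
\[
\PP_\bx\{\Phi(\BX(t))\geq R^q\}\leq3\Phi(\bx)(R+ct/q)^{-q}+CR^{1-q}.
\]
Let $t\to\infty$ and take $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (ii)]
Suppose first that $m<n$. We claim that, for $t\geq1$,
\begin{equation}\label{e:upper}
d_{m+1}Q_{m+1}(t)\leq M^*(t)+C_\bx G(t).
\end{equation}
If $X_{m+1}<1/t$ on $[0,t]$, then $Q_{m+1}(t)\leq1$ and the claim holds. Otherwise, let $s$ be the last time in $[0,t]$ with $X_{m+1}(s)\geq1/t$. Then $Q_{m+1}(t)\leq Q_{m+1}(s)+1$ and $S_{m+1}(s)\geq-CG(t)$. Since $\delta_{m+1}\leq0$, \eqref{e:S} gives
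\[
d_{m+1}Q_{m+1}(s)\leq S_{m+1}(0)+M(s)-S_{m+1}(s).
\]
This proves \eqref{e:upper}.

By Lemma \ref{l:tight}(a), $Q_{m+1}(t)=o(t)$. If $i\geq m+2$ and $Q_{i-1}(t)=o(t)$, then \eqref{e:path} gives $\limsup t^{-1}\ln X_i(t)\leq r_i<0$. By induction,
\begin{equation}\label{e:finite}
Q_i(\infty)<\infty\quad\text{almost surely, for } i\geq m+2.
\end{equation}

For any $m\leq n$, equation \eqref{e:path} reads
\[
t^{-1}\ln X_i(t)=F_i(\BQ(t)/t)+o(1).
\]
For $i\leq m$ the left side tends to $0$, by Lemma \ref{l:tight}(a). For $i>m$ we have shown that $Q_i(t)/t\to0$. Since $A_m$ is invertible, $\BQ(t)/t\to\bp_m$. It follows that $t^{-1}\ln X_i(t)\to F_i(\bp_m)$ for every $i$, and these are the stated limits.
\end{proof}

\begin{lm}\label{l:Y}
Let $m<n$ and $\bx\in\R_+^{n,\circ}$. Then $\BY(t)\to0$ in probability. If the chain is critical, then $Q_{m+1}(\infty)=\infty$ almost surely, and
\begin{equation}\label{e:lower}
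S_{m+1}(t)\leq M(t)-M^*(t)+C+C\max_{s\leq t}\ln U(\BX(s)).
\end{equation}
\end{lm}

\begin{proof}
By Theorem \ref{t:main}(ii), we need only consider $X_{m+1}$ in a critical chain. By \eqref{e:S}, $S_{m+1}-M$ is nonincreasing. Compare its value at $t$ with its value at a time where $M$ attains $M^*(t)$. Since $S_{m+1}\leq C+C\ln U$, we get \eqref{e:lower}.

Let $\sigma_*>0$. Then $M^*(t)-M(t)$ has the law of $\sigma_*\sqrt t\,|B_1(1)|$. So \eqref{e:lower} and Lemma \ref{l:tight}(a) give $S_{m+1}(t)\to-\infty$ in probability. Together with \eqref{e:S} and \eqref{e:finite}, they also give $d_{m+1}Q_{m+1}(t)\geq M^*(t)-O(\ln t)$. Hence $Q_{m+1}(\infty)=\infty$.

Let $\sigma_*=0$. Then $S_{m+1}$ is nonincreasing. On the event that its limit is finite,
\[
X_{m+1}=e^{(S_{m+1}-S_m)/\kappa_{m+1}}\geq c'U^{-C}
\]
for a random $c'>0$. The time averages of $U$ are bounded. By Jensen's inequality, those of $X_{m+1}$ are then bounded below, which contradicts $Q_{m+1}(t)=o(t)$. So $S_{m+1}(t)\to-\infty$ almost surely, and $Q_{m+1}(\infty)=\infty$ by \eqref{e:S} and \eqref{e:finite}.

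In both cases $S_m(t)$ is bounded in probability as $t\to\infty$, by Lemma \ref{l:tight}(b). Therefore $X_{m+1}(t)\to0$ in probability.
\end{proof}

Let $\bar P_t$ be the transition semigroup of the first $m$ species on $(0,\infty)^m$ when the other species are absent.

\begin{lm}\label{l:face}
Let $\Sigma_m\neq0$. Then $\bar P_t$ has a unique invariant probability measure $\pi_m$. It has a smooth density, and $\|\bar P_t(\bz,\cdot)-\pi_m\|_\TV\to0$ uniformly on compact sets. Under Assumption \ref{a:comp}, this distance is at most $CW(\bz,0)e^{-ct}$.
\end{lm}

\begin{proof}
An invariant probability measure $\pi_m$ exists by Lemma \ref{l:tight}(b) and the Krylov--Bogolyubov argument. Theorem \ref{t:horm} applies to the chain of the first $m$ species. By (R1), $\pi_m$ has a smooth density and $\bar P_t$ has a jointly continuous density. In particular, $\bar P_1(\bz,\cdot)\geq c\nu$ for some probability measure $\nu$ and all $\bz$ in a neighborhood $O$ of $\bp_m$.

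Let $K$ be compact. For all large $T$, the flow $\varphi_{T-1}$ maps $K$ into the interior of $O$, by Proposition \ref{p:det}(a). The same is true of the solution driven by $\BB$ whenever $\|\BB\|_{T-1}$ is small enough, and this has positive probability. So for each large $T$ there is an $\eps>0$ with
\begin{equation}\label{e:minor}
\bar P_T(\bz,\cdot)\geq\eps\nu,\qquad\bz\in K.
\end{equation}

The function $e(t)=\|\bar P_t(\bz,\cdot)-\pi_m\|_\TV$ is nonincreasing. Write $\bar P_t(\bz,\cdot)-\pi_m=e(t)(\mu-\mu')$ with probability measures $\mu,\mu'$. Take $K=K_{1/4}\cap\R_+^{(m),\circ}$. By Lemma \ref{l:tight}(b) and Fatou's lemma, both $\mu\bar P_s$ and $\mu'\bar P_s$ give mass at least $1/2$ to $K$ for large $s$. Now \eqref{e:minor} gives $e(\infty)\leq(1-\eps/2)e(t)$, with $\eps$ independent of $t$. Hence $e(\infty)=0$, and $\pi_m$ is unique.

For $t>0$, $e(t)$ is continuous in $\bz$ by Scheff\'e's lemma. Dini's theorem gives uniformity on compact sets. The exponential bound follows from (R3), Lemma \ref{l:tight}(c) and \eqref{e:minor}.
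\end{proof}

Next we compare the survivors with the chain from which the other species have been removed. The extra drift $-a_{m,m+1}X_{m+1}$ need not point in a direction of the noise, so Girsanov's theorem does not apply. We use instead a finite-dimensional form of the integration by parts of Malliavin calculus, on a randomly chosen time interval.

\begin{lm}\label{l:compare}
Let $m<n$ and $\Sigma_m\neq0$. There are a time $\tau>1$, continuous functions $g_N$ on $(0,\infty)^m$ that decrease to $0$, and a finite function $\Lambda$, nondecreasing in its first argument, with the following property. For $\bx=(\bz,\by)\in D$ and $T=N\tau$, $N\geq1$,
\[
\big\|\PP_\bx\{\BZ(T)\in\cdot\}-\bar P_T(\bz,\cdot)\big\|_\TV\leq g_N(\bz)+Ce^{-cT}+\Lambda(|\bx|,T)\,|\by|.
\]
Under Assumption \ref{a:comp}, we can take $g_N(\bz)\leq CW(\bz,0)e^{-cT}$ and $\Lambda(R,T)=(2+R)^Ce^{CT}$.
\end{lm}

\begin{proof}
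Let $\Psi_T(\bx,\omega)=(\ln X_i(T))_{i\leq m}$, where $\BX$ solves \eqref{e:path} with initial state $\bx$ and path $\omega$.

\emph{Step 1: a favorable event.} In logarithmic coordinates, cut off the drift of the $m$-species chain outside a ball around $\bp_m$. The solution from $\bp_m$ stays inside the ball up to time $1$ with positive probability. By Theorem \ref{t:horm} and (R2), there are a path $\omega^0$ and orthonormal Cameron--Martin paths $h_1,\dots,h_m$ such that $D_h\Psi_1(\bp_m,\omega^0)$ is invertible. Here $D_h$ denotes the $m\times m$ matrix of derivatives in the directions $h_1,\dots,h_m$. Invertibility persists for initial states in a neighborhood $O$ of $\bp_m$ in $\R_+^{(m),\circ}$.

Choose a compact set $K\subset(0,\infty)^m$ with $\pi_m(K)>0$. Under Assumption \ref{a:comp}, Lemma \ref{l:tight}(c) lets us take $K$ so large that, for some $\lambda_0<1$ and all $t\geq1$,
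\begin{equation}\label{e:K}
\bar P_tW\leq\lambda_0W+C\1_K .
\end{equation}
Let $\psi$ be continuous and compactly supported in $(0,\infty)^m$, with $\1_K\leq\psi\leq1$. Choose $\tau>1$ such that $\varphi_{\tau-1}$ maps the support of $\psi$ into $O$. Shift $\omega^0$ and the $h_l$ to $[\tau-1,\tau]$, and set them equal to zero before that. By compactness, there is an $\eta>0$ such that
\begin{equation}\label{e:good}
\big|D_h\Psi_\tau((\bz,0),\omega)^{-1}\big|\leq C\qquad\text{if }\psi(\bz)\neq0\text{ and }\|\omega-\omega^0\|_\tau\leq2\eta.
\end{equation}

On $[0,\tau]$, write $\BB=\BB^\perp+\xi\cdot h$, where $\xi_l=\int_0^\tau\dot h_l\cdot d\BB$ and $\xi\cdot h=\sum_l\xi_lh_l$. The vector $\xi$ is standard Gaussian and independent of $\BB^\perp$. Wiener measure has full support. So by Fubini's theorem there is a $u^0\in\R^m$ for which the event
\[
\mathcal A=\{\|\BB^\perp+u^0\cdot h-\omega^0\|_\tau<\eta\}
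\]
has positive probability. Let $\chi_0:\R^m\to[0,1]$ be smooth and not identically zero, with compact support in $\{u:\|(u-u^0)\cdot h\|_\tau<\eta\}$. Put $\chi=\1_{\mathcal A}\,\chi_0(\xi)$ and $\beta=\E\chi>0$.

\emph{Step 2: the favorable event occurs.} Let $\bar\BZ$ be the process with semigroup $\bar P_t$, started at $\bz$ and driven by $\BB$. Define
\[
\mathcal Kf(\bz)=\E\big[(1-\psi(\bz)\chi)f(\bar\BZ(\tau))\big],\qquad g_N=\mathcal K^N1.
\]
The $g_N$ are continuous and decrease to a function $g$ with $g=\mathcal Kg$. Let $\gamma=\sup g$. Then $g\leq(1-\beta)\gamma$ on $K$, and $g\leq\bar P_{k\tau}g$ for all $k$. By Lemma \ref{l:face},
\[
g\leq\int g\,d\pi_m\leq(1-\beta\pi_m(K))\gamma.
\]
Hence $\gamma=0$.

Under Assumption \ref{a:comp}, choose $\eps>0$ with $\eps C\leq\beta/2$, where $C$ is the constant in \eqref{e:K}. Then $\mathcal K(1+\eps W)$ is at most $1-\beta/2+\eps\lambda_0W$ on $K$, and at most $1+\eps\lambda_0W$ off $K$. Since $W\geq1$, we get $\mathcal K(1+\eps W)\leq\lambda(1+\eps W)$ for some $\lambda<1$. Thus $g_N\leq C\lambda^NW$.

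\emph{Step 3: integration by parts.} For $0\leq k<N$, let $\chi^k,\xi^k$ be the copies of $\chi,\xi$ built from the increments of $\BB$ on $[k\tau,(k+1)\tau]$. Let $h^k$ be $h$ shifted to this interval, extended by zero before it and by a constant after it. Put
\[
\theta_k=\psi(\bar\BZ(k\tau))\chi^k,\qquad\Theta_k=\theta_k\prod_{l<k}(1-\theta_l),\qquad \BB^k=\BB-\xi^k\cdot h^k.
\]
Then $1-\sum_k\Theta_k=\prod_k(1-\theta_k)$ is nonnegative and has mean $g_N(\bz)$. The path $\BB^k$ is independent of $\xi^k$. Also $\Theta_k=\Theta_k'\,\chi_0(\xi^k)$, where $\Theta_k'\in[0,1]$ is a function of $\BB^k$.

Let $R_0$ be the maximum of $\|u\cdot h\|_\tau$ over the support of $\chi_0$, and let $\mathcal E_k=\{\|\BB^k\|_T\leq T+R_0\}$. If $\Theta_k\neq0$ and $\|\BB\|_T\leq T$, then $\mathcal E_k$ occurs. Therefore
\begin{equation}\label{e:rest}
\E\Big[1-\sum_{k<N}\Theta_k\1_{\mathcal E_k}\Big]\leq g_N(\bz)+\PP\{\|\BB\|_T>T\}\leq g_N(\bz)+Ce^{-cT}.
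\end{equation}

Fix $k$ and a value of $\BB^k$ with $\Theta_k'\1_{\mathcal E_k}\neq0$. For $s\in[0,1]$ and $u$ in the support of $\chi_0$, put
\[
H_s(u)=\Psi_T\big((\bz,s\by),\BB^k+u\cdot h^k\big).
\]
The matrix $D_uH_0$ is the product of two factors. One is a matrix covered by \eqref{e:good}. The other is the fundamental matrix of $\dot J=A_m\diag(\bar\BZ)J$ on $[(k+1)\tau,T]$, whose inverse has norm at most $e^{C|\BQ(T)|}$. The driving paths have norm at most $T+2R_0$. By \eqref{e:deriv}, there is thus a deterministic $L=L(|\bx|,T)\geq1$, nondecreasing in $|\bx|$, with
\[
|(D_uH_0)^{-1}|+|D_u^2H_s|\leq L,\qquad|\partial_sH_s|+|\partial_sD_uH_s|\leq L|\by|.
\]
Under Assumption \ref{a:comp}, \eqref{e:Qbound} allows $L=(2+|\bx|)^Ce^{CT}$.

Suppose that $L^2|\by|\leq1/2$. Then $|(D_uH_s)^{-1}|\leq2L$ for all $s$. The vector field $v_s=(D_uH_s)^{-1}\partial_sH_s$ therefore satisfies $|v_s|+|D_uv_s|\leq CL^4|\by|$. Let $\rho$ be the product of $\chi_0$ and the standard Gaussian density. For smooth $f:\R^m\to[0,1]$,
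\[
\frac d{ds}\int f(H_s)\rho\,du=\int v_s\cdot\nabla_u(f\circ H_s)\,\rho\,du=-\int f(H_s)\operatorname{div}(\rho v_s)\,du .
\]
The last integral is at most $CL^4|\by|$ in absolute value. Integrating over $s$ and then over $\BB^k$, we get
\[
\Big|\E\Big[\Theta_k\1_{\mathcal E_k}\Big(f\big(\Psi_T(\bx,\BB)\big)-f\big(\Psi_T((\bz,0),\BB)\big)\Big)\Big]\Big|\leq CL^4|\by|.
\]
Sum over $k$, add \eqref{e:rest}, and take the supremum over $f$. This proves the lemma with $\Lambda=CNL^4$. If $L^2|\by|>1/2$, the same bound is trivial once $C\geq2$.
\end{proof}

The next proof restarts the process at time $t-T$, as in the proof of \cite[Theorem 1.1(iii)]{HN18b}; see also \cite{BHT26}.

\begin{proof}[Proof of Theorem \ref{t:main} (i) and (iii)]
Let $\Sigma_m\neq0$. If $m=n$, part (iii) is Lemma \ref{l:face}. If $m<n$ and $T=N\tau$, put
\[
e_T(\bz)=g_N(\bz)+Ce^{-cT}+\|\bar P_T(\bz,\cdot)-\pi_m\|_\TV.
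\]
By Lemma \ref{l:face} and Dini's theorem, $e_T\to0$ uniformly on compact sets. With $s=t-T\geq0$, the Markov property and Lemma \ref{l:compare} give
\begin{equation}\label{e:Delta}
\Delta(t)\leq\E_\bx\Big[1\wedge\Big(e_T(\BZ(s))+\Lambda(|\BX(s)|,T)\,|\BY(s)|\Big)\Big].
\end{equation}
Let $t\to\infty$ with $T$ fixed. Lemmas \ref{l:tight}(b) and \ref{l:Y} give
\[
\limsup_{t\to\infty}\Delta(t)\leq\eps+\sup_{(\bz,\by)\in K_\eps}e_T(\bz).
\]
Now let $T\to\infty$ and then $\eps\to0$. This shows that $\Delta(t)\to0$. Since $\BY(t)\to0$ in probability, the law of $\BX(t)$ converges weakly to $\pi_m$.

If $m=0$ or $\Sigma_m=0$, let $\pi_m$ be the point mass at $\bp_m$. On $\R_+^{(m),\circ}$ the process follows the flow $\varphi_t$, so $\pi_m$ is invariant. Let $f$ be bounded and continuous. By Proposition \ref{p:det}(a), there is a $T$ such that $|P_Tf(\bz,0)-f(\bp_m)|\leq\eps$ for all $(\bz,\by)\in K_\eps$. The function $P_Tf$ is continuous, and $\E_\bx f(\BX(t))=\E_\bx P_Tf(\BX(t-T))$. Lemmas \ref{l:tight}(b) and \ref{l:Y} therefore give
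\[
\limsup_{t\to\infty}|\E_\bx f(\BX(t))-f(\bp_m)|\leq\eps(1+2\sup|f|).
\]
So the law of $\BX(t)$ converges weakly to $\pi_m$ in this case too.

For $1\leq j<m$, define $\pi_j$ by applying the above to the chain of the first $j$ species. Let $\pi_0$ be the point mass at the origin. Given any $\bx\in\R_+^n$, let $j\in\{0,\dots,n\}$ be such that $x_1,\dots,x_j>0=x_{j+1}$. The first $j$ species form an autonomous chain. The others tend to zero in mean, by \eqref{e:LU}. Thus $P_t(\bx,\cdot)$ converges weakly to $\pi_{\min(j,m)}$.

If $\mu$ is an invariant probability measure, letting $t\to\infty$ in $\mu=\mu P_t$ shows that $\mu$ is a convex combination of $\pi_0,\dots,\pi_m$. These measures live on disjoint sets, which gives the uniqueness statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (iv)]
For $m=n$, use Lemma \ref{l:face}. Let $m<n$. By Lemmas \ref{l:face} and \ref{l:compare}, $e_T(\bz)\leq CW(\bz,0)e^{-cT}$. By \eqref{e:W} and Lemma \ref{l:tight}(c), uniformly in $s$,
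\[
\E_\bx e_T(\BZ(s))\leq C_\bx e^{-cT},\qquad\PP_\bx\{|\BX(s)|>e^T\}\leq C_\bx e^{-T}.
\]
Choose $C_4$ such that $\Lambda(e^T,T)\leq e^{(C_4-1)T}$. Then \eqref{e:Delta} gives, for $T\in\tau\N$ with $\tau\leq T\leq t/2$,
\begin{equation}\label{e:rate}
\Delta(t)\leq C_\bx e^{-cT}+\PP_\bx\big\{|\BY(t-T)|>e^{-C_4T}\big\}.
\end{equation}

Put $\Xi(s)=G(s)+\|\BB\|_s$. By \eqref{e:upper} and \eqref{e:Qbound}, we have $Q_i(s)\leq C_\bx\Xi(s)$ for $i>m$ and $s\geq1$. Using \eqref{e:S} for $i=m+1$ and \eqref{e:path} for $i\geq m+2$, we find
\[
\ln X_i(s)\leq F_i(\bp_m)s+C_\bx\Xi(s),\qquad i>m.
\]
By \eqref{e:Gtail}, $\PP_\bx\{\Xi(s)>\eps s\}$ decays exponentially in $s$ for each $\eps>0$. So there is a $c'>0$ such that
\begin{equation}\label{e:small}
\PP_\bx\{X_i(s)>e^{-c's}\}\leq C_\bx e^{-c's}\qquad\text{whenever }F_i(\bp_m)<0.
\end{equation}
If the chain is not critical, this covers every $i>m$. Taking $T=\tau\lfloor\eps t\rfloor$ in \eqref{e:rate}, with $\eps$ small, proves exponential decay.

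For the converse, note that $W$ and all powers of $U$ are $\pi_m$-integrable, by Lemma \ref{l:tight}(c) and Fatou's lemma. Taking expectations in \eqref{e:S} under $\pi_m$ gives $d_m\int x_m\,d\pi_m=\delta_m$. By H\"older's inequality, for each $p>1$,
\[
|\delta_m-d_m\E_\bx X_m(s)|\leq C_{\bx,p}\,\Delta(s)^{1-1/p}.
\]
Moreover, $\E_\bx|S_m(t)|$ is bounded in $t$. Taking expectations in \eqref{e:S} under $\PP_\bx$, with $j=m$, we obtain
\begin{equation}\label{e:conv}
\E_\bx Q_{m+1}(t)\leq C_{\bx,p}\Big(1+\int_0^t\Delta(s)^{1-1/p}\,ds\Big).
\end{equation}
In a critical chain the left side tends to infinity, by Lemma \ref{l:Y}. Hence $\Delta$ cannot decay exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
(i) By \eqref{e:S} and \eqref{e:finite}, almost surely
\[
S_{m+1}(t)=M(t)-d_{m+1}Q_{m+1}(t)+O(1).
\]
We have $G(t)=O(\ln t)$. So \eqref{e:upper} and \eqref{e:lower} give the two inequalities in $d_{m+1}Q_{m+1}(t)=M^*(t)+O(\ln t)$. The other formula follows because $\kappa_{m+1}\ln X_{m+1}=S_{m+1}-S_m$ and $|S_m|\leq CG$.

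(ii) Convergence in probability is Lemma \ref{l:Y}. Fix an integer $L\geq1$. Let $t_k$ and $t_k'$ be the times at which $M$ first reaches $k^2$ and $k^2+L\ln k$. For large $k$ we have $t_k'\leq t_{k+1}$, so the events
\[
\mathcal A_k=\{t_k'-t_k\leq L^2\sigma_*^{-2}\ln k\}
\]
are independent by the strong Markov property. Their probabilities equal $\PP\{|B_1(1)|\geq\sqrt{\ln k}\}$, which exceeds $1/k$ for large $k$. Hence, almost surely, infinitely many $\mathcal A_k$ occur, and this holds for all $L$ at once.

Also $\PP\{t_k>k^8\}\leq Ck^{-2}$, so $t_k\leq k^8$ for all large $k$. By (i), there is a finite random $C'$, which does not depend on $L$, such that
\[
d_{m+1}\int_{t_k}^{t_k'}X_{m+1}(s)\,ds\geq(L-C')\ln k
\]
for all large $k$. Take $L>C'$. When $\mathcal A_k$ occurs, $X_{m+1}$ is at least $\sigma_*^2(L-C')/(d_{m+1}L^2)$ somewhere in $[t_k,t_k']$. Since $t_k\to\infty$, this proves (ii).

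(iii) In \eqref{e:rate}, take $T=\tau\lceil L\ln t\rceil$ with $L$ large, and put $s=t-T$. The first term is $O(1/t)$. By \eqref{e:small}, the species above $m+1$ contribute an exponentially small probability. By \eqref{e:lower},
\[
\kappa_{m+1}\ln X_{m+1}(s)\leq M(s)-M^*(s)+CG(s).
\]
By \eqref{e:Gtail}, $G(s)\leq L\ln t$ outside an event of probability $O(1/t)$. Therefore
\[
\Delta(t)\leq O(1/t)+\PP\{M^*(s)-M(s)\leq CL\ln t\}=O(t^{-1/2}\ln t).
\]

On the other hand, (i) shows that $d_{m+1}Q_{m+1}(t)/\sqrt t$ converges in law to $\sigma_*|B_1(1)|$. Hence $\E_\bx Q_{m+1}(t)\geq c\sqrt t$ for large $t$. If $\Delta(t)=O(t^{-\gamma})$ with $\gamma>1/2$, this contradicts \eqref{e:conv} for any $p$ with $\gamma(1-1/p)>1/2$.
\end{proof}

\begin{rmk}\label{r:slow}
Let $m=n\geq2$ and $\Sigma\neq0$, and consider the mixing coefficient
\[
\beta(t)=\int\|P_t(\bx,\cdot)-\pi_n\|_\TV\,\pi_n(d\bx).
\]
Under Assumption \ref{a:comp} it decays exponentially, by Lemma \ref{l:face}. If instead $a_{nn}=0<\sigma_{nn}$, then $\beta(t)\geq t^{-C}$ for large $t$.

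To see this, start the process from $\pi_n$. Fix a compact set $K\subset\R_+^{n,\circ}$ with $\pi_n(K)>0$, and let $T=\ln t$. With probability at least $t^{-C}$, we have $\BX(0)\in K$, $\|\BB\|_T\leq t$, and $E_n\geq(2-r_n)T$ on $[T-1,T]$. Since $a_{nn}=0$, we have $X_n(s)\geq X_n(0)e^{r_ns+E_n(s)}$. On this event it follows that $Q_n(T)\geq ct^2$, and so $S_n(T)\leq-ct^2$ by \eqref{e:S}. By stationarity, $\pi_n\{S_n\leq-ct^2\}\geq t^{-C}$.

Starting from any point $\bx$ of this set, \eqref{e:S} gives $S_n(t)\leq-ct^2+\delta_nt+M_n(t)$. Hence $\|P_t(\bx,\cdot)-\pi_n\|_\TV\geq1/2$ for large $t$, which proves the claim.
\end{rmk}

\end{document}
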